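\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\Hh}{\mathcal H^h}
\newcommand{\vep}{\varepsilon}

\title{The Boundary of the Support of Super-Brownian Motion\\ at All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a fixed time before extinction, the boundary of the zero set of one-dimensional super-Brownian motion is known to have dimension $2-2\lambda_0$, where $-\lambda_0$ is the lead eigenvalue of a killed Ornstein--Uhlenbeck generator. We describe this boundary at all times simultaneously. Its Hausdorff measure in the gauge $r^{2-2\lambda_0}(\log\log(1/r))^{2\lambda_0-1}$ is always the same constant multiple of the boundary local time, which is continuous in time. The boundary has dimension $2-2\lambda_0$ near each of its non-isolated points. Isolated points do occur, at a dense set of times, but their number never exceeds a universal constant.
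\end{abstract}

\section{Introduction}

Let $X(t,x)$, $t>0$, $x\in\R$, be the continuous density of a one-dimensional super-Brownian motion $X_t(dx)$, so that
\begin{equation}
\frac{\partial X}{\partial t}=\frac12\frac{\partial^2X}{\partial x^2}+\sqrt X\,\dot W,\qquad X\ge0,
\end{equation}
for a space-time white noise $\dot W$. The initial state $X_0$ is any non-zero finite measure. We write $\zeta$ for the extinction time and $S(\mu)$ for the closed support of a measure $\mu$. Our subject is the evolution in $t$ of the interface
\[
BZ_t=\partial\{x:X(t,x)=0\}
\]
and of its subset $\partial S(X_t)$.

Put $F(x)=-\log P_{\delta_0}(X(1,x)=0)$. Let $-\lambda_0$ be the lead eigenvalue of $\psi\mapsto\frac12\psi''-\frac x2\psi'-F\psi$ on $L^2$ of the standard normal law, and let $\psi_0>0$ be its eigenfunction. Mueller, Mytnik and Perkins \cite{MMP} showed that $1/2<\lambda_0<1$, so that
\[
\alpha=2\lambda_0-1\qquad\text{and}\qquad\beta=2-2\lambda_0=1-\alpha
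\]
lie in $(0,1)$. Their Theorem 1.3 says that for each fixed $t$, $\dim(BZ_t)\le\beta$ a.s., with equality on an event of positive probability. Hughes \cite{H} then constructed the \emph{boundary local time} $L_t$, the limit in probability of $\lambda^{2\lambda_0}X(t,x)e^{-\lambda X(t,x)}dx$ as $\lambda\to\infty$, and raised the problem of finding the exact Hausdorff measure function of $BZ_t$. Using $L_t$, Hughes and Perkins \cite{HP} proved that $\dim(BZ_t)=\beta$ a.s.\ on $\{X_t\ne0\}$. They conjectured that $X(t,\cdot)$ has no isolated zeros and that $L_t$ is carried by $\partial S(X_t)$.

In all of this work the null set depends on $t$. For the support of super-Brownian motion in three or more dimensions, Perkins \cite{P89} obtained Hausdorff measure bounds that hold for all $t$ at once. This suggests two questions about $BZ_t$.

\smallskip\noindent
1. Is there one Hausdorff measure which gives the size of $BZ_t$ at every time?

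\noindent
2. Is it a.s.\ true that $\dim(BZ_t\cap U)=\beta$ for every $t>0$ and every open $U$ meeting $BZ_t$?

\smallskip
The answer to the first question is yes. Let $\Hh$ be the Hausdorff measure with gauge
\[
h(r)=r^{\beta}\bigl(\log\log(1/r)\bigr)^{\alpha}.
\]

\begin{theorem}\label{T1}
The boundary local time has a version which is weakly continuous in $t>0$. There is a universal constant $c_*\in(0,\infty)$ such that a.s., for all $t>0$ and all Borel $B\subset\R$,
\[
\Hh(B\cap BZ_t)=\Hh(B\cap\partial S(X_t))=c_*L_t(B).
\]
\end{theorem}

The answer to the second is no, and the next theorem identifies the obstruction. Let $\mathcal E_k$ be the set of times $t>0$ at which $BZ_t$ has at least $k$ isolated points.

\begin{theorem}\label{T2}
There is a universal $\kappa>0$ such that the following hold a.s.

\noindent(a) For all $t>0$, $S(L_t)\subset\partial S(X_t)\subset BZ_t$. The set $BZ_t\setminus S(L_t)$ consists exactly of the isolated points of $BZ_t$, and has at most $1/\kappa$ elements.

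\noindent(b) $\dim(\mathcal E_k)\le1-\kappa k$ for $1\le k\le1/\kappa$.

\noindent(c) $\mathcal E_1$ is dense in $(0,\zeta)$.

\noindent Moreover, $P_{X_0}(t\in\mathcal E_1)=0$ for each $t>0$.
\end{theorem}

\begin{cor}
A.s., for all $t>0$ and all open $U\subset\R$, either $BZ_t\cap U$ has at most $1/\kappa$ points, or
\[
0<\Hh(BZ_t\cap U)<\infty\qquad\text{and}\qquad\dim(BZ_t\cap U)=2-2\lambda_0 .
\]
The same holds for $\partial S(X_t)$.
\end{cor}

Indeed, an open set containing more than $1/\kappa$ points of $BZ_t$ meets $S(L_t)$. At a fixed time these results contain the dimension theorems of \cite{MMP,HP} and the two statements conjectured in \cite{HP}.

\begin{remark}\rm
One question is left open. We have not been able to decide whether the \emph{whole} of $BZ_t$ can be finite at some $t\in(0,\zeta)$. By the theorems, such times are precisely the zeros of the continuous function $L_t(\R)$ in $(0,\zeta)$, and they form a relatively closed set of dimension less than one.
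\end{remark}

Our main tool is the martingale $s\mapsto E(L_t(B)\mid\F_s)$, which is explicit because of the first moment formula of \cite{MMP,H}. Building a fractal measure from such a martingale is a familiar idea; compare \cite{LS}. In Section~\ref{S2} we show that its quadratic variation is dominated by that of a time-changed Feller diffusion, whatever the state of $X$. This replaces the second moment calculations of \cite{MMP,H}. It also gives exponential bounds, which can be summed over fine grids of times as in \cite{P89}. Section~\ref{S3} constructs $L_t$ for all $t$. Section~\ref{S4} states that around every boundary point, at most scales, the rescaled population is neither too large nor too small. The theorems are proved in Sections~\ref{S5} and~\ref{S6}, and the estimates postponed along the way in Sections~\ref{S7} and~\ref{S8}. The gauge $h$ has the form found by Taylor and Wendel \cite{TW} for the zero set of a stable process.

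\medskip\noindent{\bf Convention.} Constants $c,C\in(0,\infty)$ are universal unless a dependence is shown, and may change from line to line. We set $r_n=2^{-n}$ and $\tau_n=4^{-n}$. For $j\ge0$, $\D_j$ is the family of dyadic intervals $[ir_j,(i+1)r_j)$, $i\in\Z$, and $J_j(x)$ is the one containing $x$. The letter $K$ denotes a power of $2$ with $K\ge4$. The events $\Omega_K=\{\sup_sX_s(1)\le K\}$ increase to an event of probability one. $(\F_s)$ is the filtration of $X$, $p_s$ is the heat kernel, and $\mu*f(x)=\int f(x-y)\mu(dy)$.

\section{A Martingale Associated with the Lead Eigenfunction}\label{S2}

We first list the known facts that we use. Those without another reference can be found in Chapters II and III of \cite{P02}.

The density is locally H\"older continuous of index $1/5$ on $(0,\infty)\times\R$. A sum of independent super-Brownian motions is a super-Brownian motion. For $t\ge\tau_j$, given $\F_{t-\tau_j}$, the rescaled process
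\[
X^{t,j,x}_s(B)=\tau_j^{-1}X_{t-\tau_j+\tau_js}(x+r_jB)
\]
is a super-Brownian motion. We write $X^{t,J}$ for it when $J=[x,x+r_j)\in\D_j$, and we put $\hat X=X^{1,1,0}$. Under $P_\mu$, $X$ is the sum of a Poisson process of clusters with intensity $\int\N_y(\cdot)\mu(dy)$. The canonical measure $\N_y$ is Markov with the transition law of $X$. For $\lambda,f\ge0$,
\begin{gather}
\N_y(X_s\ne0)=2/s,\qquad \N_y\bigl(X_s(f)e^{-\lambda X_s(1)}\bigr)=(1+\lambda s/2)^{-2}p_s*f(y),\label{can}\\
\N_y(e^{X_s(f)}-1)\le2\,p_s*f(y)\quad\text{if }f\le1/s.\label{expmom}
\end{gather}
By \cite{DIP} (see also \cite[Section III.1]{P02}), a.s.\ $\bigcup_{t\ge\eta}S(X_t)$ is bounded for each $\eta>0$, and
\begin{equation}\label{supp}
\text{for all $s\ge0$ and $\eta>0$, $S(X_t)$ lies within distance $\eta$ of $S(X_s)$ for all $t>s$ close to $s$.}
\end{equation}
Also by \cite{DIP} (see \cite[Section 2.3]{HP}), the $\N_0$-measure of the clusters charging $[b,\infty)$ by time $t$ is at most $Cbt^{-3/2}e^{-b^2/2t}$ for $b>2\sqrt t$. Together with \eqref{can} this gives
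\begin{equation}\label{hit}
\N_y\bigl(X\text{ charges }[\tfrac12,\tfrac54]\times[-b,b]\bigr)\le C(b)e^{-3y^2/8}.
\end{equation}

By \cite[Section 3]{MMP}, $F$ is even, $F''+yF'+2F-F^2=0$, and $F'<0$ on $(0,\infty)$. As $y\to\infty$, $F\sim c_0ye^{-y^2/2}$ and $F'\sim-c_0y^2e^{-y^2/2}$. Put $V_\tau(y)=\tau^{-1}F(y/\sqrt\tau)$. Then $P_\mu(X(\tau,x)=0)=e^{-\mu*V_\tau(x)}$, and by \cite[Theorem 1.5]{MMP},
\begin{equation}\label{rate}
E_\mu e^{-\lambda X(\tau,x)}=e^{-\mu*V^\lambda_\tau(x)},\qquad\text{where}\quad 0\le V_\tau-V^\lambda_\tau\le C\tau^{-1/2-\lambda_0}\lambda^{-\alpha}.
\end{equation}

Now let $\Psi(y)=\psi_0(y)e^{-y^2/2}$, an even function, and $\Psi_\tau(y)=\tau^{-1/2-\lambda_0}\Psi(y/\sqrt\tau)$. The equations for $F$ and $\psi_0$ become
\begin{equation}\label{pde}
\partial_\tau V_\tau=\tfrac12V_\tau''-\tfrac12V_\tau^2,\qquad\partial_\tau\Psi_\tau=\tfrac12\Psi_\tau''-V_\tau\Psi_\tau.
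\end{equation}
For $0\le s<t$ and bounded Borel $B$, define
\[
\ell_\tau(\mu,x)=\mu*\Psi_\tau(x)\,e^{-\mu*V_\tau(x)},\qquad M_{s,t}(B)=\int_B\ell_{t-s}(X_s,x)\,dx.
\]
If $\mu'(B)=\tau^{-1}\mu(x+\sqrt\tau B)$, then
\begin{equation}\label{scale}
\ell_{\tau\sigma}(\mu,x+\sqrt\tau z)=\tau^{-\alpha/2}\ell_\sigma(\mu',z).
\end{equation}

\begin{lemma}\label{Lpsi}
$\Psi\le C(F+|F'|)$, $|F'(y)|\le C(1+|y|)F(y)$ and $|\Psi'(y)|\le C(1+|y|)\Psi(y)$.
\end{lemma}

\begin{proof}
The second bound follows from the asymptotics of $F$ and $F'$. Differentiating the equation for $F$ shows that $\chi=-F'e^{y^2/2}$ satisfies the equation for $\psi_0$ with $1$ in place of $\lambda_0$. (A similar eigenfunction is used in \cite{HP}.) Hence $w=e^{-y^2/2}(\psi_0'\chi-\psi_0\chi')$ has derivative $\beta e^{-y^2/2}\psi_0\chi>0$ on $(0,\infty)$. If $w$ were non-negative at some point there, then $(\psi_0/\chi)'=we^{y^2/2}/\chi^2\ge cy^{-4}e^{y^2/2}$ for large $y$, and $\psi_0$ would not be square integrable. So $\Psi/|F'|$ decreases on $(0,\infty)$. This gives the first bound, and also $\Psi'/\Psi\le F''/F'\le Cy$ for $y\ge1$.

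For large $y$ we have $F<\lambda_0$, so $e^{-y^2/2}\psi_0'$ decreases. It cannot become negative, since $\psi_0$ stays positive. Thus $\Psi'/\Psi\ge-y$ for large $y$.
\end{proof}

Parts (a) and (b) of the next lemma hold with no restriction on $\mu$, and this is essential in what follows.

\begin{lemma}\label{Lkey}
Let $\mu$ be a finite measure and $\tau>0$.

\noindent(a) If $I$ is an interval with $|I|\ge\sqrt\tau$, then $\int_I\ell_\tau(\mu,x)dx\le C|I|\tau^{-\alpha/2}$.

\noindent(b) If $D(y)=\int_B[\Psi_\tau(x-y)-\mu*\Psi_\tau(x)V_\tau(x-y)]e^{-\mu*V_\tau(x)}dx$, then
\[
\int D^2d\mu\le C_0\tau^{-\lambda_0}\int_B\ell_\tau(\mu,x)\,dx .
\]
(c) If $\mu(1)\le K$ and $\tau$ is small, depending only on $K$, then $|\partial_\tau\log(\ell_\tau(\mu,x)+\tau)|\le\tau^{-1}\log^5(1/\tau)$.
\end{lemma}

\begin{proof}
By scaling we take $\tau=1$ in (a) and (b). Write $g=\mu*F$ and $\ell=\ell_1(\mu,\cdot)$.

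(a) It is enough to treat $I=[0,1]$. Let $\mu_1,\mu_2,\mu_3$ be the restrictions of $\mu$ to $(-\infty,0)$, $[0,1]$ and $(1,\infty)$, and let $g_i=\mu_i*F$. On $I$ we have $\mu_2*|F'|\le Cg$. For $i=1,3$ we have $\mu_i*|F'|=|g_i'|$ on $I$, and $g_i$ is monotone there. By Lemma~\ref{Lpsi},
\[
\ell\le C\bigl(ge^{-g}+|g_1'|e^{-g_1}+|g_3'|e^{-g_3}\bigr),
\]
and each term in the bracket has integral at most $1$ over $I$.

(b) Write $D=D_1-D_2$ according to the two terms in its definition. By Cauchy--Schwarz, $D_1(y)^2\le C\int_B\Psi(x-y)e^{-g(x)}dx$, and the $\mu$-integral of this bound is $C\int_B\ell$. Next,
\[
D_2(y)^2\le\int_B\ell(x)e^{-g(x)/2}F(x-y)\,dx\ \int_\R\ell(x)e^{g(x)/2}F(x-y)\,dx .
\]
Since $\ell e^{g/2}=2\ell_1(\mu/2,\cdot)$, part (a) and the decay of $F$ bound the second factor by a constant. The $\mu$-integral of the first factor is $\int_B\ell ge^{-g/2}\le\int_B\ell$.

(c) Let $u=\log(1/\tau)$. Lemma~\ref{Lpsi} gives $|\partial_\tau V_\tau(y)|\le C\tau^{-1}(1+y^2/\tau)V_\tau(y)$. Separating $|y|\le u\sqrt\tau$ from $|y|>u\sqrt\tau$, we get $|\partial_\tau V_\tau|\le Cu^2\tau^{-1}V_\tau+\tau^{10}$, and likewise for $\Psi_\tau$. Now put $g=\mu*V_\tau(x)$. As $\mu*\Psi_\tau\le CK\tau^{-3/2}$,
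\[
|\partial_\tau\ell_\tau|\le Cu^2\tau^{-1}(1+g)\ell_\tau+\tau\qquad\text{and}\qquad g\ell_\tau\le u^2\ell_\tau+CK\tau^{-3/2}u^2e^{-u^2}.
\]
So $|\partial_\tau(\ell_\tau+\tau)|\le Cu^4\tau^{-1}(\ell_\tau+\tau)$ for small $\tau$.
\end{proof}

\begin{prop}\label{Pmart}
Fix $t$ and $B$. Then $M_s=M_{s,t}(B)$ is a continuous $L^2$-bounded martingale; denote its limit by $M_t$. Let $s<s'\le t$ and $\gamma=C_1(t-s)^{\beta/2}$, where $C_1=2C_0/\beta$. Then $\mathrm{Var}(M_t\mid\F_s)\le\gamma M_s$, and
\begin{gather}
E(e^{\theta M_{s'}}\mid\F_s)\le\exp\Bigl(\frac{\theta M_s}{1-\theta\gamma/2}\Bigr)\qquad(-\infty<\theta<2/\gamma),\label{lap}\\
P\Bigl(\sup_{s\le u\le t}\bigl|\sqrt{M_u}-\sqrt{M_s}\bigr|\ge a\Bigm|\F_s\Bigr)\le2e^{-a^2/(8\gamma)}\qquad(a>0).\label{conc}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{pde} and the martingale problem for $X$, the processes $X_s*V_{t-s}(x)$ and $X_s*\Psi_{t-s}(x)$ have drifts $\frac12X_s*V_{t-s}^2(x)$ and $X_s*(V_{t-s}\Psi_{t-s})(x)$. In It\^o's formula for $\ell_{t-s}(X_s,x)$ these cancel the second order terms. By the stochastic Fubini theorem, $M-M_0$ is the integral of the function $D$ of Lemma~\ref{Lkey}(b), with $\mu=X_s$ and $\tau=t-s$, against the martingale measure of $X$. For $s$ bounded away from $t$ all integrands are $O(1+X_s(1))$, so $M$ is a square integrable martingale, and
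\[
d\langle M\rangle_s\le C_0(t-s)^{-\lambda_0}M_s\,ds .
\]
Since $\gamma=C_0\int_s^t(t-v)^{-\lambda_0}dv$, the variance bound follows.

Put $\Gamma_u=C_0\int_u^{s'}(t-v)^{-\lambda_0}dv$. By It\^o's formula, $\exp(\theta M_u/(1-\theta\Gamma_u/2))$ is a positive local supermartingale on $[s,s']$. As $\Gamma_s\le\gamma$, this gives \eqref{lap}.

For \eqref{conc}, stop when $|\sqrt{M_u}-\sqrt{M_s}|=a$. The quadratic variation accumulated by then is at most $\gamma(\sqrt{M_s}+a)^2$, while $M$ has moved by at least $a(\sqrt{M_s}+a)/2$. Now apply the exponential martingale inequality.
\end{proof}

\section{The Boundary Local Time at All Times}\label{S3}

\begin{prop}\label{PL}
A.s.\ there are finite atomless measures $L_t$, $t>0$, with $S(L_t)\subset BZ_t$, which satisfy the following for each $K$ and some $n_0=n_0(K,\omega)$. Let $n\ge n_0$, $t\in[1/K,K]$ and $s\in[t-\tau_n,t)$, and let $I\subset[-K,K]$ be an interval.

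\noindent(a) If $I\in\D_j$ for some $j\le n$, then $|\sqrt{L_t(I)}-\sqrt{M_{s,t}(I)}|\le C\sqrt n\,r_n^{\beta/2}$.

\noindent(b) If $|I|\le r_j$ and $n_0\le j\le n$, then $L_t(I)\le Cjr_j^\beta$ and $|L_t(I)-M_{s,t}(I)|\le Cn(r_jr_n)^{\beta/2}$.

\noindent(c) If $t'\in[1/K,K]$ and $|t-t'|\le16^{-n_0}$, then $|L_t(I)-L_{t'}(I)|\le|t-t'|^{\beta/9}$.
\end{prop}

\begin{proof}
We may work on $\Omega_K$. There are at most $C(K)32^n$ pairs $(t',I)$ with $t'\in16^{-n}\Z\cap[1/K,K]$ and $I$ as in (a). By \eqref{conc} and Borel--Cantelli, for large $n$ the oscillation of $\sqrt{M_{s,t'}(I)}$ over $s\in[t'-\tau_n,t')$ is at most $C\sqrt n\,r_n^{\beta/2}$ for all these pairs. By Lemma~\ref{Lkey}(a),(c), for large $n$ and such $I$,
\begin{equation}\label{shift}
|M_{s,t}(I)-M_{s,t'}(I)|\le Cn^5\tau_n^{1-\alpha/2}\le r_n\quad\text{whenever }|t-t'|\le16^{-n},\ \tau_{n+1}\le t-s\le\tau_n .
\end{equation}
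Given $t$, let $t'$ be the largest grid point not exceeding $t$. We see that the oscillation of $\sqrt{M_{s,t}(I)}$ over $s\in[t-\tau_n,t-\tau_{n+1}]$ is at most $C\sqrt n\,r_n^{\beta/2}$. Summing over $n$ shows that $L_t(I)=\lim_{s\uparrow t}M_{s,t}(I)$ exists for all $t$ and all dyadic $I$, and that (a) holds.

For $I\in\D_j$, Lemma~\ref{Lkey}(a) gives $M_{t-\tau_j,t}(I)\le Cr_j^\beta$, so $L_t(I)\le Cjr_j^\beta$ if $j\ge n_0$. Hence $L_t$ extends to an atomless Radon measure. An interval of length at most $r_j$ is the disjoint union of at most two members of each $\D_i$, $j\le i\le n$, and two subintervals of members of $\D_n$. By (a), a member of $\D_i$ contributes at most $Cn(r_ir_n)^{\beta/2}$ to the difference in (b). The two end pieces contribute at most $Cnr_n^\beta$. This proves (b).

If $16^{-n-1}<|t-t'|\le16^{-n}$, then (a) and \eqref{shift} give $|\sqrt{L_t(I)}-\sqrt{L_{t'}(I)}|\le C\sqrt n\,r_n^{\beta/2}$ for $I$ as in (a). Decomposing a general interval as above, we bound the difference in (c) by $C(K,\omega)n^2r_n^{\beta/2}$. This proves (c), after increasing $n_0$.

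It remains to locate the support. If $X(t,x)>0$, then $X_s*V_{t-s}\ge c(\omega)(t-s)^{-1/2}$ near $x$ as $s\uparrow t$. So $\ell_{t-s}(X_s,\cdot)\to0$ uniformly near $x$, and $x\notin S(L_t)$. If $X(t,\cdot)$ vanishes near $x$, then by \eqref{supp} $X$ vanishes on some $[t,t+\eta]\times[x-2\eta,x+2\eta]$. The decay of $\Psi$ gives $L_{t'}([x-\eta,x+\eta])=0$ for $t'\in(t,t+\eta]$, and (c) extends this to $t'=t$. Thus $S(L_t)\subset BZ_t$, which is bounded.
\end{proof}

By (c) and the boundedness of the supports, $L_t$ is weakly continuous. Theorem 1.7 of \cite{H} says that the mean measure of Hughes's local time under $P_\mu$ is a universal constant times $\ell_t(\mu,x)dx$. The Markov property and martingale convergence therefore show that, up to this constant, our $L_t$ is a version of his. We use our normalization from now on. By \eqref{scale}, the local time of $X^{t,j,x}$ at time $1$ is $B\mapsto r_j^{-\beta}L_t(x+r_jB)$.

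\section{Super-Brownian Motion Near a Boundary Point}\label{S4}

Put $q=\lceil36/\beta\rceil$ and $\T_n=2^{-qn}\Z\cap[1/K,K]$. For $t\in[1/K,K]$ let $t_n$ be the largest point of $\T_n$ not exceeding $t$. By Proposition~\ref{PL}(c), for large $n$,
\begin{equation}\label{grid}
|L_t(I)-L_{t_n}(I)|\le16^{-n}\quad\text{for all such $t$ and all intervals }I\subset[-K,K].
\end{equation}
For a constant $A\ge1$, let $\G$ be the set of finite measures $\mu$ such that
\[
\int e^{-y^2/3}\mu(dy)\le A\qquad\text{and}\qquad\mu([-A,A])\ge1/A .
\]
Call $J\in\D_j$ \emph{$t$-good} if $\tau_j\le t$ and $X_0^{t,J}\in\G$. This is an $\F_{t-\tau_j}$-measurable event.

\begin{prop}\label{Pgood}
There is a universal $A$ such that a.s., for each $K$ and all large $n$, the following holds. If $t'\in\T_n$, $t\in[t',t'+\tau_n/4]$ and $x\in BZ_t\cap[-K,K]$, then $J_j(x)$ is $t'$-good for all but at most $n/4$ of the indices $j\in\{1,\dots,n\}$.
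\end{prop}

The proof is in Section~\ref{S7}. We fix this value of $A$. For $\mu\in\G$,
\begin{equation}\label{Gbd}
\mu*F\le C\quad\text{and}\quad c\le\ell_1(\mu,\cdot)\le C\qquad\text{on }[-1,2].
\end{equation}

Let $R=[\frac12,\frac54]\times[-2,3]$. A measurable functional of $X$, or an event, is \emph{local} if it depends only on the restriction of $X$ to $R$. Restricting $X_s$ to $[-2,3]$ changes $\ell_{1-s}(X_s,\cdot)$ by $o(1)$, uniformly on $[-1,2]$, as $s\uparrow1$. So the restriction of $L_1$ to $[-1,2]$ is local. The next lemma converts estimates at one time into estimates at all grid times.

\begin{lemma}\label{LLN}
Fix $K$. Let $\Phi_n$ be local functionals with values in $[0,1]$, and let $p_n^-$ and $p_n^+$ be the infimum and supremum of $E_\mu\Phi_n$ over $\mu\in\G$. For each $n$, $t\in\T_n$ and $j\in(n/2,n]$, let $\J=\J(n,t,j)$ be an $\F_{t-\tau_j}$-measurable family of $t$-good members of $\D_j$ contained in $[-K,K]$. Then a.s., for all large $n$ and all such $t$ and $j$,
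\[
\tfrac12p_n^-|\J|-n^4\le\sum_{J\in\J}\Phi_n(X^{t,J})\le2p_n^+|\J|+n^4 .
\]
\end{lemma}

\begin{proof}
Condition on $\F_{t-\tau_j}$. We may assume $X_{t-\tau_j}(1)\le n$ and $n>A$. Realize the future as a sum of independent super-Brownian motions, one for the mass in each member of $\D_j$. Let $Y^J$ be the part of $X^{t,J}$ which descends from $[-n,n)$; then $Y_0^J\in\G$. By \eqref{hit}, the probability that $X^{t,J}$ and $Y^J$ differ on $R$ for some $J\in\J$ is at most $CKn8^ne^{-3n^2/8}$.

Split $\J$ into $2n$ classes according to position in $\D_j$ modulo $2n$. Within a class the variables $\xi_J=\Phi_n(Y^J)$ are independent, with $Ee^{\xi_J}\le e^{2p_n^+}$ and $Ee^{-\xi_J}\le e^{-p_n^-/2}$. So for a class of size $m$, $\sum\xi_J$ lies in $[\frac12p_n^-m-n^2,\,2p_n^+m+n^2]$ except with probability $2e^{-n^2}$. Sum these bounds over the classes, $t$ and $j$, and apply Borel--Cantelli.
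\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S5}

We compute the upper density
\[
\overline D_t(x)=\limsup_{I\ni x,\ |I|\to0}\frac{L_t(I)}{h(|I|)},
\]
where $I$ runs over closed intervals. For Borel $B$ and $a>0$ we have the density theorem (compare \cite{RT}):
\begin{equation}\label{dens}
\overline D_t\le a\text{ on }B\ \Rightarrow\ L_t(B)\le a\Hh(B),\qquad\quad\overline D_t\ge a\text{ on }B\ \Rightarrow\ a\Hh(B)\le L_t(B).
\end{equation}
The first implication is the mass distribution principle. For the second, take $a'<a$ and an open $U\supset B$. Vitali's covering lemma gives disjoint, arbitrarily short intervals $I_i\subset U$ with $L_t(I_i)>a'h(|I_i|)$, such that $B\subset\bigcup_{i\le k}I_i\cup\bigcup_{i>k}5I_i$ for every $k$. Letting $k\to\infty$ gives $a'\Hh(B)\le L_t(U)$.

For $w>0$ and an integer $l\ge1$, let $T(w,l)$ be the set of points of $[0,1)$ which lie in a closed interval $I$ with rational endpoints such that
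\[
r_l\le|I|\le1\qquad\text{and}\qquad L_1(I)\ge w|I|^\beta .
\]
Then $\Theta(w,l)=L_1(T(w,l))$ is a local functional. Given $t$ and $J$, let $T_J(w,l)\subset J$ be the corresponding set for $X^{t,J}$, mapped back to the original scale. Define
\[
f_n(a)=\sup_{\mu\in\G}E_\mu\Theta(a\log^\alpha n,2n),\qquad a_*=\inf\{a>0:f_n(a)\le(\log n)^{-2}\text{ for all large }n\}.
\]
Note that $f_n$ is non-increasing. We will show that $c_*=1/a_*$. Two lemmas are needed, and their proofs are postponed to Section~\ref{S8}.

\begin{lemma}\label{Ltail}
(a) $a_*<\infty$.

\noindent(b) For all large $i$ and all $\mu\in\G$, $P_\mu(L_1([0,1])\ge c2^{\alpha i})\ge\exp(-C2^i)$.
\end{lemma}

\begin{lemma}\label{Lcomp}
Let $\Gamma$ be a local event and $0<\rho\le1/2$. If $P_{\mu'}(X\in\Gamma)\ge\rho$ for one $\mu'\in\G$, then $P_\mu(\hat X\in\Gamma)\ge\exp(-C\log^2(1/\rho))$ for every $\mu\in\G$.
\end{lemma}

\subsection{Lower Bound on the Hausdorff Measure}

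\begin{prop}\label{Plow}
A.s., for all $t>0$, $\overline D_t\le a_*$ holds $L_t$-a.e.
\end{prop}

\begin{proof}
Fix $K$ and $a'>a>a_*$. For $t'\in\T_n$ and $j\in(n/2,n]$, let $\J_j$ consist of the $t'$-good $J\in\D_j$ in $[-K,K]$ which are contained in no $t'$-good member of $\D_i$, $n/2<i<j$. All these intervals are disjoint. By \eqref{lap} with $\theta=-1$ and \eqref{Gbd}, the mean of $1\wedge L_1([0,1))$ is bounded below on $\G$. So Lemma~\ref{LLN} gives, for large $n$,
\[
\sum_j|\J_j|r_j^\beta\le C(L_{t'}(\R)+1).
\]
Let $W_n(t')$ be the union of the sets $T_J(a\log^\alpha n,2n)$, defined for the time $t'$, over $J\in\bigcup_j\J_j$. Apply Lemma~\ref{LLN} to $\Phi_n=1\wedge(n^{-2}\Theta(a\log^\alpha n,2n))$. By Proposition~\ref{PL}(b) the truncation has no effect for large $n$. Therefore
\[
L_{t'}(W_n(t'))\le\sum_jr_j^\beta\bigl(2f_n(a)|\J_j|+n^6\bigr)\le C(K,\omega)(\log n)^{-2}.
\]
The set $W_n(t')$ is a disjoint union of at most $CK8^n$ intervals. By \eqref{grid}, $L_t(W_n(t_n))\le C(K,\omega)(\log n)^{-2}$ for all $t\in[1/K,K]$. This bound is summable along $n=2^k$. Hence for every such $t$, $L_t$-a.e.\ $x$ lies in only finitely many of the sets $W_n(t_n)$, $n=2^k$.

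Now suppose $x\in BZ_t$, $|x|<K-1$ and $\overline D_t(x)>a'$. For infinitely many $n=2^k$ there is a rational interval $I\ni x$ with $r_{2n}\le|I|\le r_n$ and $L_t(I)>a'h(|I|)$. For large $n$, \eqref{grid} gives $L_{t_n}(I)\ge a|I|^\beta\log^\alpha n$. By Proposition~\ref{Pgood}, $x$ lies in a member of some $\J_j$, and so $x\in W_n(t_n)$. Such $x$ therefore form an $L_t$-null set. Let $a'\downarrow a_*$ and $K\uparrow\infty$.
\end{proof}

\subsection{Upper Bound on the Hausdorff Measure}

Here we must control all of $BZ_t$, including the part which $L_t$ does not see.

\begin{prop}\label{Pup}
Let $a>0$. Suppose that along an infinite sequence of integers $n$ there are integers $l=l_n\ge\log^2n$ such that
\[
p=p_n=\inf_{\mu\in\G}E_\mu\bigl[1\wedge\Theta(a\log^\alpha n,l)\bigr]\qquad\text{satisfies}\qquad\frac{l\log n}{pn}\to0 .
\]
Then a.s., for all $t>0$, $\Hh(\{x\in BZ_t:\overline D_t(x)<a\})=0$. Consequently $a\Hh(B\cap BZ_t)\le L_t(B)$ for all Borel $B$.
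\end{prop}

\begin{proof}
Fix $K$, take a large $n$ in the sequence and $t'\in\T_n$, and put $w=a\log^\alpha n$. Note that $l=o(n)$. The indices $i,j$ range over $(n/2,n]$. Call a closed rational interval $I\subset[-K,K]$ \emph{$i$-marked} if
\[
r_{i+l}\le|I|\le r_i\qquad\text{and}\qquad M_{t'-\tau_{i+3l},t'}(I)\ge(w-1)|I|^\beta .
\]
For any interval in $[-K,K]$ with length in this range, Proposition~\ref{PL}(b) gives
\begin{equation}\label{mark}
|L_{t'}(I)-M_{t'-\tau_{i+3l},t'}(I)|\le Cn2^{-l\beta/2}|I|^\beta\le|I|^\beta .
\end{equation}
Let $\J_j$ consist of the $t'$-good $J\in\D_j$ in $[-K+1,K-1]$ which meet no $i$-marked interval with $i<j$ and $i\equiv j\pmod{3l}$. This family is $\F_{t'-\tau_j}$-measurable, so by Lemma~\ref{LLN},
\[
r_j^\beta\bigl(\tfrac12p|\J_j|-n^4\bigr)\le\sum_{J\in\J_j}L_{t'}(T_J(w,l)).
\]
By \eqref{mark}, the set $T_J(w,l)$ for $J\in\J_i$ is covered by $i$-marked intervals. Hence the sets $T_J(w,l)$, $J\in\J_j$, are pairwise disjoint as $j$ runs through one residue class modulo $3l$. Summing over $j$, and using $h(r_j)\le r_j^\beta\log n$, we get
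\begin{equation}\label{cover}
\sum_j|\J_j|h(r_j)\le Clp^{-1}(\log n)(L_{t'}(\R)+1).
\end{equation}

Now let $t\in[1/K,K]$, $t'=t_n$, and let $\eta>0$ be small. Let $B_\eta$ be the set of $x\in BZ_t$ with $|x|<K-1$ such that $L_t(I)\le(a-\eta)h(|I|)$ for all intervals $I\ni x$ with $|I|\le\eta$. Suppose that $x\in B_\eta$ and that $J_j(x)$ meets an $i$-marked interval $I$, where $i\le j-3l$. By \eqref{mark} and \eqref{grid}, $L_t(I)\ge(w-3)|I|^\beta$. The interval $I'=I\cup J_j(x)$ contains $x$, and $h(|I'|)=(1+o(1))|I|^\beta\log^\alpha n$. For large $n$ this contradicts $x\in B_\eta$. So for $x\in B_\eta$, every $t'$-good $J_j(x)$ belongs to $\J_j$.

By Proposition~\ref{Pgood}, each point of $B_\eta$ now lies in at least $n/5$ members of $\J=\bigcup_j\J_j$. For each $k<n/5$, the members of $\J$ which are strictly contained in exactly $k$ other members therefore cover $B_\eta$. No interval is used in two of these covers. By \eqref{cover}, one of them has $h$-sum at most $C(K,\omega)l(\log n)/(pn)$, which tends to $0$. Thus $\Hh(B_\eta)=0$. Let $\eta\downarrow0$ and $K\uparrow\infty$. The last assertion follows from \eqref{dens}.
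\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Proposition~\ref{Plow} and \eqref{dens} show that a.s.
\begin{equation}\label{half}
L_t(B)\le a\Hh(B\cap BZ_t)\quad\text{for all $t$, $B$ and }a>a_* .
\end{equation}
In Lemma~\ref{Ltail}(b) take the largest $i$ with $C2^i\le\frac12\log n$. This verifies the hypothesis of Proposition~\ref{Pup} for some $a_0>0$, with $l=\lceil\log^2n\rceil$ and $p\ge n^{-1/2}$. Since $L_1\ne0$ with positive probability, comparison with \eqref{half} gives $a_*\ge a_0>0$.

Now let $0<a<a'<a_*$. For infinitely many $m$ there is a $\mu'\in\G$ under which $\Theta=\Theta(a'\log^\alpha m,2m)$ has mean at least $(\log m)^{-2}$. Its second moment is bounded, by Proposition~\ref{Pmart} and \eqref{Gbd}. So
\[
P_{\mu'}\bigl(\Theta\ge\tfrac12(\log m)^{-2}\bigr)\ge c(\log m)^{-4}.
\]
By scaling, $\Theta(w,l+1)(X)\ge2^{-\beta}\Theta(w,l)(\hat X)$. Lemma~\ref{Lcomp} therefore gives
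\[
\inf_{\mu\in\G}E_\mu\bigl[1\wedge\Theta(a'\log^\alpha m,2m+1)\bigr]\ge\exp(-C(\log\log m)^2).
\]
Take $n=\lceil m^{1+\eta}\rceil$, with $\eta>0$ so small that $a\log^\alpha n\le a'\log^\alpha m$ for large $m$. Then Proposition~\ref{Pup} applies to $a$, with $l=2m+1$. Letting $a\uparrow a_*$ and using \eqref{half}, we obtain $\Hh(B\cap BZ_t)=L_t(B)/a_*$ for all $t$ and $B$. The statement for $\partial S(X_t)$ follows on applying this to $B\cap\partial S(X_t)$, by the inclusion $S(L_t)\subset\partial S(X_t)$ proved in Section~\ref{holes} below.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S6}

\subsection{The Support of the Local Time}\label{holes}

Let $\Phi$ be the indicator that $X$ does not charge $R$. By \eqref{hit}, its mean is bounded below on $\G$. For each dyadic $I\subset[-K,K]$, apply Lemma~\ref{LLN} to $\Phi$ and the family of all good intervals contained in $I$.

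Suppose $t\in[1/K,K]$ and $L_t(I)>0$. For large $n$, Proposition~\ref{Pgood} shows that $BZ_t\cap I$ is covered by $t_n$-good subintervals of $I$ from $\D_j$, $n/2<j\le n$. Each has $L_t$-measure at most $Cn2^{-n\beta/2}$, so for some $j$ there are at least $2^{n\beta/3}$ of them. By Lemma~\ref{LLN}, $\Phi(X^{t_n,J})=1$ for some such $J$, and then $X(t,\cdot)$ vanishes on $J\subset I$. Thus every point of $S(L_t)$ is a limit of points outside $S(X_t)$. As $S(L_t)\subset BZ_t\subset S(X_t)$, we conclude that $S(L_t)\subset\partial S(X_t)$ for all $t$.

\subsection{Upper Bound on the Exceptional Times}

The idea is that each boundary point contributes to the normalized martingale at most scales, while this process tends to grow like a supercritical branching process.

Fix $K$ and a union $U\subset[-K,K]$ of $k$ disjoint dyadic intervals. Let $\mathcal E(U)$ be the set of $t\in[1/K,K]$ such that $L_t(U)=0$ and each of the $k$ intervals meets $BZ_t$. Let $j_0$ be least with $\tau_{j_0}\le1/K$. For $t'\ge1/K$ and $j\ge j_0$ put
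\[
Z_j=r_j^{-\beta}M_{t'-\tau_j,t'}(U),\qquad\Sigma_j=\sum_{j_0\le i<j}Z_i .
\]
Since $2^\beta>1$, \eqref{lap} gives universal $\theta,b>0$ such that
\[
E(e^{-\theta Z_{j+1}}\mid\F_{t'-\tau_j})\le\exp\Bigl(-\frac{\theta2^\beta Z_j}{1+\theta2^\beta C_1/2}\Bigr)\le e^{-\theta(1+2b)Z_j}.
\]
So $Y_j=\exp(-\theta Z_j+2b\theta\Sigma_j)$ is a supermartingale, and $Y_{j_0}\le1$.

Work on $\Omega_K$. Let $\Delta_n=\tau_n2^{-\lceil\sqrt n\rceil}$, let $t\in\mathcal E(U)$, and let $t'$ be the largest multiple of $\Delta_n$ not exceeding $t$; then $t'\in\T_n$. For large $n$, uniformly in $t$, we claim that
\begin{equation}\label{two}
\Sigma_{\lceil n/2\rceil}\ge c_2kn\qquad\text{and}\qquad Z_n\le Ckn,
\end{equation}
with $c_2$ universal. By \eqref{Gbd}, each $t'$-good member of $\D_j$ in $U$ contributes at least $c$ to $Z_j$. So the first bound follows from Proposition~\ref{Pgood}, applied to one boundary point in each of the $k$ intervals. For the second, put $s=t'-\tau_n$. Proposition~\ref{PL}(a) gives $M_{s,t}(U)\le Cknr_n^\beta$. Since $n^5\Delta_n/\tau_n\to0$, Lemma~\ref{Lkey}(c) gives $M_{s,t'}(U)\le2M_{s,t}(U)+CK\tau_n$. This proves \eqref{two}.

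If $Z_j>b\Sigma_j$ for all $j\in[n/2,n]$, then $Z_n\ge b(1+b)^{n/2-1}c_2kn$, which contradicts \eqref{two} for large $n$. So $Z_j\le b\Sigma_j$ for some such $j$, and for that $j$,
\[
Y_j\ge e^{b\theta\Sigma_j}\ge4^{\kappa kn},\qquad\text{where }\kappa=b\theta c_2/\log4 .
\]
Call a grid point $t'$ \emph{bad} if $\sup_jY_j\ge4^{\kappa kn}$. This has probability at most $4^{-\kappa kn}$. By Markov's inequality and Borel--Cantelli, the number of bad points of $\Delta_n\Z\cap[1/K,K]$ is at most $n^2K\Delta_n^{-1}4^{-\kappa kn}$ for large $n$.

We have shown that, for all large $n$, $\mathcal E(U)$ is covered by the intervals $[t',t'+\Delta_n]$ with $t'$ bad. Hence, a.s.\ on $\Omega_K$, $\mathcal E(U)$ is empty if $\kappa k>1$, has dimension at most $1-\kappa k$ otherwise, and misses any given deterministic time.

If $BZ_t\setminus S(L_t)$ contains $k$ points, then $t\in\mathcal E(U)$ for one of the countably many $U$ and all large $K$. So this set has at most $1/\kappa$ points. They are isolated in $BZ_t$, because $S(L_t)$ is closed. No point of $S(L_t)$ is isolated, because $L_t$ has no atoms. This proves (a), (b) and the last assertion of Theorem~\ref{T2}.

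\subsection{Existence of Exceptional Times}

Call a rectangle $[s,s']\times[u,v]$, $s>0$, a \emph{pocket} if $X>0$ on $(\{s\}\times[u,v])\cup([s,s']\times\{u,v\})$ and $X$ has a zero in the rectangle. By continuity, an open set containing a pocket contains one with rational corners, so the events below are measurable.

Given a pocket, let $\sigma\in(s,s']$ be the first time at which it contains a zero. Then $L_t((u,v))=0$ for $s\le t<\sigma$, and so $L_\sigma((u,v))=0$ by continuity. The leftmost zero of $X(\sigma,\cdot)$ in $[u,v]$ lies in $BZ_\sigma\setminus S(L_\sigma)$. Thus $\sigma\in\mathcal E_1$, and it remains to produce pockets.

Under $\N_0$, condition on $X_1\ne0$, and choose $u<x<v$ with $X(1,\cdot)>0$ on $[u,v]$. After time $1$ write $X=X'+X''$, where the summands are independent and start from the mass inside and outside a closed interval $I\subset(u,v)$ centred at $x$. By \eqref{supp} and continuity, for small $\eta\in(0,1/4)$ there is a positive probability that
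\[
X''>0\text{ on }[1,1+\eta]\times\{u,v\}\qquad\text{and}\qquad X''(1+\eta,x)=0 .
\]
Independently, $X'(1+\eta,x)=0$ with positive probability. Together these events produce a pocket. By scaling, there is a $b$ such that, with positive $\N_0$-measure, $(\frac12,1)\times(-b,b)$ contains a pocket.

Let $\mu\in\G$ and $R'=(\frac12,1)\times(-A-b,A+b)$. Under $P_\mu$ the clusters which charge $R'$ have total intensity at most $C$, by \eqref{hit}. Those with a pocket in $R'$ have intensity at least $c$. So with probability at least $ce^{-C}$, exactly one cluster charges $R'$ and it has a pocket there. That pocket is also a pocket of $X$.

Fix dyadic rationals $0<s<t$, and let $\Gamma$ be the event that $(s,t)\times\R$ contains a pocket. On $\{X_t\ne0\}$ we have $BZ_t\ne\emptyset$, so by Proposition~\ref{Pgood} infinitely many $\D_j$ contain a $t$-good interval. For these $j$, once $\tau_j<t-s$, we have $P(\Gamma\mid\F_{t-\tau_j})\ge ce^{-C}$. By L\'evy's zero-one law, $\Gamma$ occurs a.s.\ on $\{X_t\ne0\}$. This proves (c).\qed

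\section{Proof of Proposition~\ref{Pgood}}\label{S7}

Put $G(\mu)=\int e^{-y^2/4}d\mu$ and $H(\mu)=\int e^{-y^2/3}d\mu$. We first look at a single change of scale. Let $\nu=\hat X_0$, so that $\nu(f)=4\int f(2y)X_{3/4}(dy)$.

\begin{lemma}\label{Lstep}
There is an $\eta>0$ such that, for every finite measure $\mu$,

\noindent(a) $E_\mu\exp(-\frac12\nu(F)+2\eta G(\nu))\le\exp(-\frac12\mu(F)+\eta G(\mu))$;

\noindent(b) $E_\mu\sqrt{H(\nu)}\le C(H(\mu)\wedge1)^{1/8}\sqrt{H(\mu)}$.
\end{lemma}

\begin{proof}
(a) Let $\xi=1-e^{-\nu(F)/2}$. Since $\nu(F)=X_{3/4}(V_{1/4})$, the Markov property gives $\N_y(2\xi-\xi^2)=F(y)$. By Cauchy--Schwarz and \eqref{can}, $\N_y(\xi^2)\ge\frac38\N_y(\xi)^2\ge\frac3{32}F(y)^2$. So $\N_y(\xi)\ge\frac12F(y)+\frac3{64}F(y)^2$. For small $\eta$, \eqref{expmom} gives
\[
\N_y(e^{2\eta G(\nu)}-1)\le16\eta e^{-2y^2/5}\le\eta e^{-y^2/4}+\tfrac3{64}F(y)^2 .
\]
Hence $\N_y(e^{-\nu(F)/2+2\eta G(\nu)}-1)\le-\frac12F(y)+\eta e^{-y^2/4}$. Now apply the exponential formula for Poisson processes.

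(b) Write $H=H(\mu)$. We have $\N_y(H(\nu))\le4e^{-4y^2/9}$, which settles the case $H\ge1$ by Jensen's inequality. If $0<H<1$, define $b>0$ by $b^2=\frac94\log(1/H)$. Split $\nu=\nu'+\nu''$, where $\nu'$ descends from $[-b,b]$. Then $E_\mu H(\nu'')\le4e^{-b^2/9}H=4H^{5/4}$. Also $P_\mu(\nu'\ne0)\le\frac83e^{b^2/3}H=\frac83H^{1/4}$, so $E_\mu\sqrt{H(\nu')}\le CH^{5/8}$ by Cauchy--Schwarz. Since $\sqrt{H(\nu)}\le\sqrt{H(\nu')}+\sqrt{H(\nu'')}$, the claim follows.
\end{proof}

Fix $K$, and let $j_0$ be least with $\tau_{j_0}\le1/K$. For $t'\ge1/K$ and $z\in\R$ put $\mu_j=X_0^{t',j,z}$, $j\ge j_0$. Given $\F_{t'-\tau_j}$, $\mu_{j+1}$ has the law of $\nu$ under $P_{\mu_j}$. By Lemma~\ref{Lstep}, both
\[
\exp\Bigl(-\tfrac12\mu_n(F)+\eta G(\mu_n)+\eta\sum_{j_0<j\le n}G(\mu_j)\Bigr)\qquad\text{and}\qquad C^{-n}\sqrt{H(\mu_n)}\prod_{j_0\le j<n}(H(\mu_j)\wedge1)^{-1/8}
\]
are supermartingales in $n$. The second is defined to be $0$ after extinction.

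Let $\lambda=2^{3n/\alpha}$, $t''\in[t',t'+\tau_n]$ and $\sigma=t''-t'+\tau_n$. Since $F$ decreases on $[0,\infty)$, we have $V_\sigma\ge\frac12V_{\tau_n}$. By \eqref{rate}, $V_\sigma^\lambda\ge\frac12V_{\tau_n}-C$. Therefore, on $\{X_{t'-\tau_n}(1)\le K\}$,
\[
P\bigl(X(t'',z)\le1/\lambda\mid\F_{t'-\tau_n}\bigr)\le C(K)e^{-\mu_n(F)/2}.
\]
On $\{X_{t'-\tau_{j_0}}(1)\le K\}$ the first supermartingale starts below $C(K)$. So for any $A_1>0$,
\begin{equation}\label{big}
P\Bigl(\Omega_K,\ X(t'',z)\le1/\lambda,\ \sum_{j_0<j\le n}G(\mu_j)>A_1n\Bigr)\le C(K)e^{-\eta A_1n}.
\end{equation}
Next let $\Gamma$ be the event that $X$ charges $[t',t'+\tau_n/4]\times[z-r_n,z+r_n]$. By \eqref{hit},
\[
P(\Gamma\mid\F_{t'-\tau_n})\le1\wedge CH(\mu_n)\le C\sqrt{H(\mu_n)} .
\]
The second supermartingale then gives
\begin{equation}\label{small}
P\Bigl(\Gamma,\ \sum_{j_0\le j<n}\log^+(1/H(\mu_j))>A_1n\Bigr)\le C(K,X_0)\,C^ne^{-A_1n/8}.
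\end{equation}

Put $q'=\lceil16/\alpha\rceil$. Let $t'$ run over $\T_n$, and let $t''\in[t',t'+\tau_n]$ and $z\in[-K,K]$ run over $2^{-q'n}\Z$. There are at most $C(K)2^{(q+2q')n}$ triples. So for a universal $A_1$, a.s.\ none of the events in \eqref{big} and \eqref{small} occurs for large $n$.

Work on $\Omega_K$, and take $t',t,x$ as in the proposition. Choose grid points $t''\ge t$ and $z$ within $2^{-q'n}$ of $t$ and $x$. Since $X(t,x)=0$, H\"older continuity gives $X(t'',z)\le1/\lambda$ for large $n$, uniformly in $(t,x)$. Since $x\in S(X_t)$, $\Gamma$ occurs. So the sums in \eqref{big} and \eqref{small} are both at most $A_1n$. Consequently
\[
G(\mu_j)\le10A_1\qquad\text{and}\qquad H(\mu_j)\ge e^{-10A_1}
\]
for all but $n/5+j_0+1\le n/4$ indices $j\le n$. For these $j$, and a sufficiently large universal $b$,
\[
\mu_j([-b,b])\ge H(\mu_j)-e^{-b^2/12}G(\mu_j)\ge\tfrac12e^{-10A_1}.
\]
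Finally, $X_0^{t',J_j(x)}$ is a translate of $\mu_j$ by some $u$ with $|u|\le2$, and $e^{-(y+u)^2/3}\le Ce^{-y^2/4}$. So it belongs to $\G$ for a universal $A$.\qed

\section{Proofs of Lemmas~\ref{Ltail} and~\ref{Lcomp}}\label{S8}

\begin{proof}[Proof of Lemma~\ref{Ltail}(a)]
Let $\mu\in\G$ and $J\in\D_j$. Put $\vep=r_j/\log n$, $\gamma=C_1\vep^\beta$, $Y_0=M_{1-\vep^2,1}(J)/\gamma$ and $Y=L_1(J)/\gamma$. Lemma~\ref{Lkey}(a) gives the deterministic bound $Y_0\le b:=C_2\log n$, where we may take $C_2\ge2$. Since $e^{2y/3}-1\ge ye^{y/3}$ for $y\ge6$, \eqref{lap} with $\theta=2/(3\gamma)$ gives
\[
E_\mu(Y;Y>6b)\le e^{-2b}E_\mu(e^{Y_0}-1)\le e^{-b}E_\mu Y_0 .
\]
Call $J$ \emph{heavy} if $L_1(J)>6b\gamma=6C_1C_2r_j^\beta\log^\alpha n$. We have shown that $E_\mu(L_1(J);J\text{ heavy})\le n^{-2}M_{0,1}(J)$.

An interval $I$ in the definition of $T(a\log^\alpha n,2n)$ has $r_{j+1}<|I|\le r_j$ for some $j\le2n$. Apart from an endpoint, it is covered by two adjacent members of $\D_j$ in $[-1,2]$. If $a>24C_1C_2$, the one with larger mass is heavy. So $\Theta(a\log^\alpha n,2n)$ is at most three times the sum of $L_1(J)$ over the heavy $J\in\D_j$ in $[-1,2]$, $j\le2n$. By \eqref{Gbd}, $f_n(a)\le C/n$.
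\end{proof}

\begin{proof}[Proof of Lemma~\ref{Ltail}(b)]
We force the population to spread thinly and evenly over $[0,1]$. First we claim that there are constants $\rho,b>0$ such that, for every $\nu$ carried by $[-A,A]$ with $1/A\le\nu(1)\le1$,
\begin{equation}\label{base}
P_\nu\bigl(X_{3/4}([0,\tfrac12))\ge\tfrac14,\ X_{3/4}([\tfrac12,1))\ge\tfrac14,\ X_{3/4}(1)\le\tfrac b2\bigr)\ge\rho .
\end{equation}
By \eqref{can}, $\N_y(X_{3/4}(1)^2)=3/4$. So the Paley--Zygmund inequality gives $\N_y(X_{3/4}(I)\ge c)\ge c$ for $|y|\le A$ and either half $I$ of $[0,1)$. Write $\nu=\nu/2+\nu/2$, and require each summand to produce at least $1/(4c)$ such clusters for one of the two halves. This has probability at least some $2\rho>0$. Markov's inequality with $b=2/\rho$ now gives \eqref{base}.

Let $\mathcal C_i$ be the class of measures of total mass at most $br_i$ which give mass at least $\tau_i$ to each member of $\D_i$ in $[0,1)$. Such a measure is the sum of $2^i$ pieces of mass $\tau_i$, one in each of these intervals, and a remainder. Run the process for time $\frac34\tau_i$. Apply the rescaled form of \eqref{base} to each piece, and require the remainder to die out. We reach $\mathcal C_{i+1}$ with probability at least $\rho^{2^i}\exp(-\frac83b2^i)$.

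Given $\mu\in\G$, write $X=X'+X''$ with independent summands, where $X_0'$ has mass $1/A$ and is carried by $[-A,A]$. By \eqref{base} and induction, with $s=1-\tau_i$,
\[
P(X'_s\in\mathcal C_i)\ge\exp(-C2^i).
\]
On this event $X_s'*\Psi_{\tau_i}\ge c2^{\alpha i}$ on $[0,1)$, and $\int X_s'*V_{\tau_i}\,dx\le b\int F$. Also $Ee^{-X_s''*V_{\tau_i}(x)}=e^{-X_0''*F(x)}\ge c$ on $[0,1]$, by \eqref{Gbd}. By Jensen's inequality, the variable $Q=\int_0^1e^{-X_s*V_{\tau_i}(x)}dx\le1$ has conditional mean at least some constant $c'>0$, given $X'_s\in\mathcal C_i$. So $Q\ge c'/2$ with conditional probability at least $c'/2$, and then $M_{s,1}([0,1])\ge c2^{\alpha i}$. By the variance bound in Proposition~\ref{Pmart}, for large $i$, $L_1([0,1])$ exceeds half of this with conditional probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lcomp}]
Under $P_\mu$, $\hat X$ is a super-Brownian motion started at time $-3$ from a measure which gives mass at least $4/A$ to $[-2A,2A]$. Let $\Lambda$ be the intensity measure of the restrictions to $R$ of those of its clusters which charge $R$. Define $\Lambda'$ in the same way for $X$ under $P_{\mu'}$. By \eqref{hit}, both have total mass at most $C$. Fix $\eta\in(0,1/4)$, put $\sigma=\frac12-\eta$, and let $\Lambda_z$ be the analogous measure for the canonical measure started at time $\eta$ from $z$.

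Consider a cluster started from $y$ at time $\eta-s$. By the Markov property and \eqref{can}, the event that exactly one of its subclusters born at time $\eta$ survives to time $\frac12$ contributes
\begin{equation}\label{single}
\int\N_y\bigl(X_s(dz)e^{-2X_s(1)/\sigma}\bigr)\Lambda_z=\Bigl(\frac\sigma{\sigma+s}\Bigr)^2\int p_s(z-y)\Lambda_z\,dz
\end{equation}
to the intensity. Taking $s=3+\eta$, we get $\Lambda\ge c\int e^{-z^2}\Lambda_z\,dz$.

For $\Lambda'$ take $s=\eta$. The event that two or more subclusters survive has $\N_y$-measure
\[
\frac2{\sigma+\eta}-\Bigl(\frac\sigma{\sigma+\eta}\Bigr)^2\frac2\sigma=8\eta,
\]
and the part of \eqref{single} with $|z-y|>1$ has mass at most $4\eta$. Remove these two parts from $\Lambda'$, together with all clusters with $|y|>b$, and call what remains $\Lambda''$. Since $\mu'([-b,b])\le Ae^{b^2/3}$, \eqref{hit} gives
\[
(\Lambda'-\Lambda'')(1)\le Ce^{-b^2/24}+C\eta e^{b^2/3},\qquad\Lambda''\le Ae^{b^2/3}\eta^{-1/2}\int_{-b-1}^{b+1}\Lambda_z\,dz .
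\]
Choose first $b^2$ and then $\log(1/\eta)$ to be large constant multiples of $\log(1/\rho)$. Then $(\Lambda'-\Lambda'')(1)\le\rho/3$ and $\Lambda''\le\rho^{-C}\Lambda$.

With probability at least $\rho/3$, a Poisson process with intensity $\Lambda''$ has its sum in $\Gamma$ and has at most $k=\lceil C\log(1/\rho)\rceil$ points. Comparing the two Poisson laws term by term, we get
\[
\rho/3\le\sum_{i=0}^k\frac1{i!}(\Lambda'')^{\otimes i}(\text{the sum is in }\Gamma)\le\rho^{-Ck}e^{\Lambda(1)}P_\mu(\hat X\in\Gamma).\qedhere
\]
\end{proof}

\end{document}
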